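\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Set-up and notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\title[Abelian canonical covers: a short proof]{A short proof of the classification of abelian canonical covers of $\PP^2$ and Hirzebruch surfaces up to degree $8$}
\author{Claude}
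\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doroth\'ee and Gallego have classified the abelian canonical covers of degree at most $8$ of $\PP^2$ and of Hirzebruch surfaces. We give a short proof of their classification, including building data, singularities and invariants. It has three steps:
\begin{enumerate}
\item One eigenfunction determines which branch divisors vanish, for all groups at once.
\item If the base is not of minimal degree and the cover is not double, the character group has two subgroups of index $2$ with trivial intersection, so the group is $\Z_2\times\Z_2$. No bound on the degree is needed.
\item For $\Z_6$, $\Z_2^3$ and $\Z_2\times\Z_4$, a linear change of variables turns the classification into the same elementary problem on four divisor classes.
\end{enumerate}
\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this note is to give a short proof of the main theorem of Doroth\'ee and Gallego \cite{DG}. That theorem lists the surfaces $X$ whose canonical morphism is an abelian cover $\pi\colon X\to W$ of degree $n\le 8$, where $W$ is $\PP^2$ or a Hirzebruch surface $\F_e$ embedded by a complete linear series $|H|$.

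\medskip
\noindent{\bf Earlier work on canonical covers.}

\noindent Canonical double covers of these surfaces go back to Horikawa \cite{Ho}. Gallego and Purnaprajna \cite{GP} classified the quadruple Galois canonical covers of smooth surfaces of minimal degree, and Du and Gao \cite{DuGao} the abelian canonical covers of the plane. Beauville \cite{Be} found families of degrees $6$ and $8$ with unbounded $p_g$, and Nguyen Bin \cite{Bin} found more of degree $8$. Xiao \cite{Xi} showed that no such family exists in higher degree. The remaining abelian cases with $n\le8$ were settled in \cite{DG}.

\medskip
\noindent{\bf The classification.}

\noindent Let $\ell$ be a line in $\PP^2$. On $\F_e$, let $f$ be a fiber and $C_0$ a section with $C_0^2=-e$. We write $H=\alpha C_0+mf$, so that $\alpha\ge1$ and $m>\alpha e$, and we take $m\ge\alpha$ if $e=0$. The surface $\F_e$ has minimal degree exactly when $\alpha=1$. An abelian cover with group $G$ has a branch divisor $D_\sigma$ for each nonzero $\sigma\in G$. On our surfaces these divisors determine the rest of the building data, by \eqref{eq.B} and \eqref{eq.div} below. They are listed up to automorphisms of $G$ and, on $\F_0$, exchange of the rulings. Those not listed are zero.

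\begin{main}
Let $W$ be $\PP^2$ or $\F_e$, and let $\pi\colon X\to W$ be an abelian canonical cover with group $G$ and degree $n\ge3$.
\begin{enumerate}
\item If $n$ is prime, then $n=3$, $W=\PP^2$ and $\pi$ is simple cyclic, with $D_1\sim6\ell$. The group $\Z_8$ does not occur.
\item If $W=\PP^2$, then $H=\ell$. If $W=\F_e$ and $\alpha\ge2$, then $e=0$, $G=\Z_2\times\Z_2$, and the branch divisors are as in Table~\ref{t2}.
\item If $G$ is $\Z_6$, $\Z_2^3$ or $\Z_2\times\Z_4$, then $W$ and the branch divisors are as in Table~\ref{t1}.
\item Conversely, effective divisors in the classes of {\rm(1)}, {\rm(2)} or {\rm(3)} with reduced sum determine a unique abelian cover, and this cover is canonical. Its irregularity, and its singularities for general $D_\sigma$, are those in the tables; in {\rm(1)}, $q=0$ and the general $X$ is smooth. If the general $X$ of a family is singular, so is every $X$ in it. In the other families, $X$ is smooth if and only if the $D_\sigma$ are smooth and their sum has normal crossings.
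\end{enumerate}
\end{main}

\begin{table}[ht]
\caption{Covers of degrees $6$ and $8$. Here $H=\ell$ or $H=C_0+mf$, $e\in\{0,1\}$, and $T=2C_0+(e+1)f$. A starred entry holds for every cover in its row.}\label{t1}
\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|r|l|l|c|l|}
\hline
 & $W$ & branch divisors & $q$ & $\operatorname{Sing}X$\\ \hline\hline
\multicolumn{5}{|c|}{$G=\Z_6$: \ $D_1,\ D_2,\ D_3$}\\ \hline
1 & $\PP^2$ & $2\ell,\ 2\ell,\ 2\ell$ & 0 & $4A_1,\ 4A_2$\\
2 & $\F_e$ & $T,\ T,\ (2m+1-e)f$ & 0 & $(4m+2-2e)A_1,\ 4A_2$\\
3 & $\F_0$ & $2C_0,\ 2C_0,\ (2m+4)f$ & 2 & $(4m+8)A_1$ $^*$\\
4 & $\F_0$, $m=1$ & $3f,\ 3C_0,\ 2C_0+f$ & 0 & $6A_1,\ 9A_2$\\ \hline\hline
\multicolumn{5}{|c|}{$G=\Z_2^3$: \ $D_{100},\ D_{010},\ D_{001},\ D_{111}$}\\ \hline
5 & $\PP^2$ & $2\ell,\ 2\ell,\ 2\ell,\ 2\ell$ & 0 & smooth\\
6 & $\F_e$ & $T,\ T,\ T,\ (2m+1-e)f$ & 0 & smooth\\
7 & $\F_0$ & $2C_0,\ 2C_0,\ 2C_0,\ (2m+4)f$ & 3 & smooth $^*$\\
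8 & $\F_0$ & $2C_0,\ 2C_0,\ 2C_0+2f,\ (2m+2)f$ & 1 & smooth\\ \hline\hline
\multicolumn{5}{|c|}{$G=\Z_2\times\Z_4$: \ $D_{01},\ D_{13},\ D_{02},\ D_{10}$}\\ \hline
9 & $\PP^2$ & $2\ell,\ 2\ell,\ 0,\ 2\ell$ & 0 & $4A_1$\\
10 & $\F_e$ & $T,\ T,\ 0,\ (2m+1-e)f$ & 0 & $4A_1$\\
11 & $\F_0$ & $2C_0,\ 2C_0,\ 0,\ (2m+4)f$ & 3 & smooth $^*$\\
12 & $\F_0$ & $2C_0,\ 2C_0,\ 2f,\ (2m+2)f$ & 1 & $16A_1$ $^*$\\
13 & $\F_0$, $m=1$ & $4f,\ 2C_0,\ C_0,\ 2C_0$ & 1 & $16A_1$ $^*$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Covers of $\F_0$ with group $\Z_2\times\Z_2$, for $m\ge\alpha\ge2$. In the last row, $X$ is a product of hyperelliptic curves of genera $\alpha+1$ and $m+1$.}\label{t2}
\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|l|}
\hline
$D_{10}$ & $D_{01}$ & $q$ & $\operatorname{Sing}X$\\ \hline\hline
$2C_0+(2m+2)f$ & $(2\alpha+2)C_0+2f$ & $0$ & smooth\\
$2C_0+(2m+4)f$ & $(2\alpha+2)C_0$ & $\alpha$ & smooth\\
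$(2m+2)f$ & $(2\alpha+4)C_0+2f$ & $m$ & smooth\\
$(2m+4)f$ & $(2\alpha+4)C_0$ & $\alpha+m+2$ & smooth $^*$\\ \hline
\end{tabular}
\end{table}

This is the classification of \cite[Section 4]{DG}, slightly strengthened. Part (2) holds for all $n$, whereas \cite{DG} treats $n\le8$ and $n$ prime. In part (4) the branch divisors need not be general, and $X$ is not assumed to be Gorenstein.

\medskip
\noindent{\bf Invariants and slopes.}

\noindent A canonical cover has $K_X^2=nH^2$ and $p_g=h^0(H)$, so $q$ determines the other invariants. For $W=\F_e$, the slopes $K_X^2/\chi(\OO_X)$ in Tables~\ref{t1} and~\ref{t2} are, respectively,
\[
\frac{n(2m-e)}{2m+3-e-q}\qquad\text{and}\qquad\frac{8\alpha m}{(\alpha+1)(m+1)+1-q}.
\]
As $m\to\infty$, the first tends to $n$. The second tends to $8\alpha/(\alpha+1)$ in the first two rows of Table~\ref{t2} and to $8$ in the last two.

\medskip
\noindent{\bf The method and its sources.}

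\noindent The proof in \cite{DG} derives a determinant identity from duality and the Krull--Schmidt theorem. It combines this with the multiplication table of each group to find the branch divisors that vanish. Then, for each group, it examines the possible splittings of $\pi_*\OO_X$, separately for the plane, for regular covers and for irregular covers. The irregular $\Z_2^3$-covers alone give $38$ possibilities.

We replace the first two stages by Proposition~\ref{prop.criterion}, which is a global version of Iacono's character criterion for an abelian cover to be Gorenstein \cite{Ia}. We replace the enumeration by the subgroup argument of Subsection~\ref{ss.nonminimal} and by Lemma~\ref{lemma.four}, which serves all three groups. These last two arguments are the new ingredients. The irregularity plays no role until the list is complete.

Other ideas are taken from earlier work and proved again here. The description of $L_\chi$ by fractional parts is standard; see \cite{Pa} and \cite[\S2.1]{AP}. Lemma~\ref{lemma.types} is the abelian case of \cite[Proposition 1.9]{DG} and uses the same inequalities; it has precedents in \cite{DuGao} and \cite{GP}. The bound on $e$, the exclusion of $\Z_8$ by an additive relation and the count of singular points also follow \cite{DG}. No result of \cite{DG} is assumed. Its auxiliary results on non-abelian covers are not needed, and we do not reprove them.

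\section{Background on abelian covers}

In this section we fix notation and recall what we need from Pardini's theory.

\begin{setup}
The ground field $k$ is algebraically closed of characteristic $0$. We identify its group of roots of unity with $\Q/\Z$ and write characters additively. Let $W$ be a smooth projective variety and $H$ a very ample divisor on it. Let $\pi\colon X\to W$ be a finite Galois cover with abelian group $G$ of order $n$, where $X$ is normal and irreducible. We write $|\sigma|$ for the order of $\sigma\in G$. The characters of $\Z_{n_1}\times\dots\times\Z_{n_r}$ are $\chi_{a_1\dots a_r}(x)=\sum a_ix_i/n_i$; in subscripts we write only $a_1\dots a_r$.
\end{setup}

The inertia group over a component of the branch locus is cyclic. It has a unique generator $\sigma$ that acts on a uniformizer, to first order, by the root of unity $1/|\sigma|$. Let $D_\sigma$ be the sum of the components with generator $\sigma$. Thus $\sum D_\sigma$ is reduced. With $\{x\}\in[0,1)$ the representative of $x\in\Q/\Z$, put
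\begin{equation}\label{eq.B}
B_\chi=\sum_\sigma\{\chi(\sigma)\}D_\sigma\quad(\chi\in G^*),\qquad
\Delta=\sum_\sigma\Bigl(1-\frac1{|\sigma|}\Bigr)D_\sigma .
\end{equation}

The $\chi$-eigenspace of $k(X)$ has dimension one over $k(W)$. Let $u_\chi$ be a nonzero element of it. Its divisor is invariant, hence is the pull-back of a $\Q$-divisor. If $u_\chi$ has order $v$ along a prime divisor over $D_\sigma$, then $\chi(\sigma)=v/|\sigma|$ in $\Q/\Z$. Therefore
\begin{equation}\label{eq.div}
\dv u_\chi=\pi^*(B_\chi-L_\chi)
\end{equation}
for an integral divisor $L_\chi$, whose class depends only on $\chi$. For $g\in k(W)$, the function $gu_\chi$ is regular over an open set exactly when $\dv g\ge L_\chi$ on it. Hence $\pi_*\OO_X=\bigoplus_\chi\OO_W(-L_\chi)$. Since $u_\chi u_{\chi'}/u_{\chi+\chi'}\in k(W)$, we also get the fundamental relations
\begin{equation}\label{eq.rel}
L_\chi+L_{\chi'}-L_{\chi+\chi'}\ \sim\ B_\chi+B_{\chi'}-B_{\chi+\chi'}.
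\end{equation}
The right hand side is an effective integral divisor. Its equation gives the multiplication in $\pi_*\OO_X$.

When $W$ is a surface, we call the $D_\sigma$ \emph{transverse} if they are smooth, any two meet transversally, and no three have a common point.

\begin{theorem}[{\cite[Theorem 2.1, Corollary 3.1, Propositions 3.1 and 3.3]{Pa}; see also \cite[\S\S2--3]{Ia}}]\label{thm.Pardini}\
\begin{enumerate}
\item Effective divisors $D_\sigma$ with reduced sum and classes $L_\chi$ satisfying \eqref{eq.rel} are the building data of a normal, possibly disconnected, $G$-cover of $W$, unique up to isomorphism.
\item Let $W$ be a surface. Then $X$ is smooth if and only if the $D_\sigma$ are transverse and $D_\sigma\cap D_\tau=\emptyset$ for all $\sigma\ne\tau$ with $\langle\sigma\rangle\cap\langle\tau\rangle\ne0$.
\item Let $W$ be a surface and let the $D_\sigma$ be transverse. Then $X$ is smooth except possibly over the points of $D_\sigma\cap D_\tau$, $\sigma\ne\tau$. Over each such point lie $[G:\langle\sigma,\tau\rangle]$ points. At each of them $X$ is \'etale locally $\mathbb A^2/N$, where $N$ is the kernel of the sum map $\langle\sigma\rangle\times\langle\tau\rangle\to G$ and $(i\sigma,j\tau)$ acts with eigenvalues $i/|\sigma|$ and $j/|\tau|$.
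\end{enumerate}
\end{theorem}

\section{Abelian canonical covers}

In this section we characterize canonical covers by their building data. We do so first over any $W$, and then draw the numerical consequences for $\PP^2$ and $\F_e$.

\begin{definition}
The cover $\pi$ is \emph{canonical} if $X$ is Gorenstein, $|K_X|$ is base-point-free, and the canonical morphism of $X$ is $\pi$ followed by the embedding given by $|H|$.
\end{definition}

Then $K_X$ is ample. As in \cite[Lemma 1.7]{DG}, this is the sense in which a singular $X$ is of general type. From now on we write
\[M=H-K_W.\]

\subsection{A general criterion}

\begin{prop}\label{prop.criterion}
The cover $\pi$ is canonical if and only if
\begin{enumerate}
\item[(i)] there is $\kappa\in G^*$ such that $L_\kappa\sim M$ and $\kappa(\sigma)=-1/|\sigma|$ whenever $D_\sigma\ne0$; and
\item[(ii)] $|H-L_\chi|=\emptyset$ for all $\chi\ne0$.
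\end{enumerate}
In this case, for all $\chi\in G^*$,
\begin{equation}\label{eq.dual}
B_\chi+B_{\kappa-\chi}=\Delta\qquad\text{and}\qquad L_\chi+L_{\kappa-\chi}\sim M.
\end{equation}
\end{prop}

\begin{proof}
The Hurwitz formula gives $K_X\sim\pi^*(K_W+\Delta)$. So $K_X\sim\pi^*H$ if and only if $\pi^*(\Delta-M)=\dv u$ for some $u\in k(X)^*$. Such a $u$ is an eigenfunction, because its divisor is invariant and $X$ is normal and projective. Comparing fractional and integral parts with \eqref{eq.div}, we see that $u$ exists if and only if $B_\kappa=\Delta$ and $L_\kappa\sim M$ for some $\kappa$. This is (i). When it holds, $X$ is Gorenstein, since $K_X$ is Cartier and $\pi_*\OO_X$ is locally free. Moreover $H^0(K_X)=\bigoplus_\chi H^0(H-L_\chi)$, and this reduces to $H^0(H)$ exactly when (ii) holds.

The first identity of \eqref{eq.dual} follows from $\{j/d\}+\{(-1-j)/d\}=1-1/d$. The second then follows from \eqref{eq.rel}.
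\end{proof}

\begin{corollary}\label{cor.S}
Let $\pi$ be canonical and $\Pic W$ torsion-free. After an automorphism of $G$, we have $\kappa=-\chi_{1\dots1}$, and $D_\sigma=0$ for $\sigma$ outside $S=\{\sigma\ne0:\chi_{1\dots1}(\sigma)=1/|\sigma|\}$. For the groups we need, with $p$ prime, this set is:
\[
\begin{array}{c|c|c|c|c|c|c}
G&\Z_p&\Z_6&\Z_8&\Z_2^2&\Z_2^3&\Z_2\times\Z_4\\ \hline
S&1&1,2,3&1,2,4&10,01&100,010,001,111&01,13,02,10
\end{array}
\]
\end{corollary}

\begin{proof}
If $\chi$ vanishes on all $\sigma$ with $D_\sigma\neq0$, then $B_\chi=0$. Then $L_\chi$ is torsion by \eqref{eq.div}, hence trivial, and $\chi=0$ by (ii). So these $\sigma$ generate $G$. Since $\kappa(\sigma)$ has order $|\sigma|$ for each of them, the order of $\kappa$ is the exponent of $G$. An element of maximal order in a finite abelian group generates a direct summand, so any two such elements differ by an automorphism.
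\end{proof}

\subsection{The classes $L_\chi$ on $\PP^2$ and Hirzebruch surfaces}

\begin{notation}
From now on $W$ is $\PP^2$ or $\F_e$, and $\kappa=-\chi_{1\dots1}$. We write $\equiv$ for equality in $\Pic W\otimes\Q$, which contains $\Pic W$. By \eqref{eq.div}, $L_\chi\equiv B_\chi$. On $\F_e$ we write $(a,b)$ for the class $aC_0+bf$, so that
\[H=(\alpha,m),\qquad M=(\alpha+2,\,m+e+2),\qquad (a,b)\cdot C_0=b-ae.\]
\end{notation}

A class $(a,b)$ is effective if and only if $a,b\ge0$. If $C_0$ has coefficient $t$ in an effective $\Q$-divisor $E$, then
\begin{equation}\label{eq.C0}
E\cdot C_0\ge-te.
\end{equation}

\begin{lemma}\label{lemma.types}
Let $\pi$ be canonical and let $\chi\ne0,\kappa$.
\begin{enumerate}
\item If $W=\PP^2$, then $H\equiv\ell$ and $L_\chi\equiv2\ell$.
\item If $W=\F_e$, then one of $L_\chi$, $L_{\kappa-\chi}$ is horizontal and the other is vertical, where an effective integral class $(a,b)$ is called
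\begin{align*}
&\text{\emph{horizontal}}&&\text{if }a\ge\alpha+1\text{ and }b\le e+1,\\
&\text{\emph{vertical}}&&\text{if }a\le1\text{ and }b\ge m+1.
\end{align*}
In particular $n$ is even.
\item If $e>0$, then $\alpha=1$ and the horizontal class in {\rm(2)} is $T=(2,e+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes $L_\chi$ and $L_{\kappa-\chi}$ are effective and have sum $M$. By Proposition~\ref{prop.criterion}~(ii), each exceeds $H$ in some coordinate. On $\PP^2$ this gives $2(\deg H+1)\le\deg H+3$, and (1) follows. On $\F_e$ they cannot both exceed $H$ in the same coordinate, because
\begin{equation}\label{eq.twice}
2(\alpha+1)>\alpha+2\qquad\text{and}\qquad2(m+1)>m+e+2.
\end{equation}
This proves (2). Finally, let $e>0$ and let $L_\chi=(a,b)$ be horizontal. The coefficients of $B_\chi$ are less than $1$, so \eqref{eq.C0} gives $(a-1)e<b\le e+1$. As $a\ge\alpha+1\ge2$, we get (3).
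\end{proof}

\section{Classification of the covers of $\PP^2$ and Hirzebruch surfaces}

We now prove the Main Theorem. In Subsections~\ref{ss.cyclic} to~\ref{ss.three}, $\pi$ is canonical of degree $n\ge3$. There is then a character other than $0$ and $\kappa$, so Lemma~\ref{lemma.types} applies. Subsection~\ref{ss.converse} proves the converse.

\subsection{Covers of prime degree and covers with group $\Z_8$}\label{ss.cyclic}\

\begin{proof}[Proof of part {\rm(1)}]
Let $n$ be prime. Then $n$ is odd, so $W=\PP^2$. By Corollary~\ref{cor.S} the only branch divisor is $D_1$, so $\pi$ is simple cyclic and $L_j\equiv(j/n)D_1$. Thus $4\ell\equiv L_{n-1}\equiv(n-1)L_1\equiv2(n-1)\ell$. Hence $n=3$ and $D_1\equiv6\ell$.

Let $G=\Z_8$, so that $\kappa=\chi_7$. Then
\[B_1=\tfrac18D_1+\tfrac14D_2+\tfrac12D_4,\qquad B_2=\tfrac14D_1+\tfrac12D_2,\qquad B_4=\tfrac12D_1.\]
Their sum is $\Delta$, so $L_1+L_2+L_4\equiv M$. On $\PP^2$ this says $6\ell\equiv4\ell$. On $\F_e$, two of the three effective summands are both horizontal or both vertical, which contradicts \eqref{eq.twice}.
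\end{proof}

\begin{remark}
Let $n$ be prime and let $W$ be any smooth projective variety with $p_g(W)=0$. Then $M\not\sim0$, so $\kappa\ne0$ and we may again take $\kappa=-\chi_1$. As above, $\pi$ is simple cyclic, and \eqref{eq.rel} gives $M\sim(n-1)L_1$. For ruled surfaces of any genus, this is the divisibility condition of \cite[Theorem 4.3]{DG}.
\end{remark}

\subsection{Covers of surfaces not of minimal degree}\label{ss.nonminimal}\

\begin{proof}[Proof of part {\rm(2)}]
The claim on $\PP^2$ is Lemma~\ref{lemma.types}~(1). Let $W=\F_e$ and $\alpha\ge2$. By Lemma~\ref{lemma.types}~(3) we have $e=0$, and so $m\ge2$. Write $L_\chi=(a_\chi,b_\chi)$ and consider
\[\Gamma=\{\chi\in G^*:a_\chi\le1\},\qquad\Gamma'=\{\chi\in G^*:b_\chi\le1\}.\]
By Lemma~\ref{lemma.types}~(2), no $a_\chi$ or $b_\chi$ equals $2$; this is also clear for $\chi=0,\kappa$. By \eqref{eq.rel}, $a_\chi$ and $b_\chi$ are subadditive in $\chi$. So $\Gamma$ and $\Gamma'$ are closed under addition, and are subgroups. Each contains exactly one of $\chi$ and $\kappa-\chi$ for every $\chi$, and so has index $2$. By Proposition~\ref{prop.criterion}~(ii), $\Gamma\cap\Gamma'=0$. Therefore $G^*$ embeds in $\Z_2\times\Z_2$, and $G=\Z_2\times\Z_2$.

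Exchanging the factors of $G$ fixes $\kappa$, so we may suppose that $L_{10}$ is vertical. Then
\begin{equation}\label{eq.bidouble}
L_{10}=(i,\,m+2-j),\qquad L_{01}=(\alpha+2-i,\,j),\qquad i,j\in\{0,1\}.
\end{equation}
Since $D_{11}=0$, we have $D_{10}\equiv2L_{10}$ and $D_{01}\equiv2L_{01}$. This is Table~\ref{t2}.
\end{proof}

\subsection{Covers with groups $\Z_6$, $\Z_2^3$ and $\Z_2\times\Z_4$}\label{ss.three}\

\smallskip
\noindent By part (2), here $H=\ell$ or $\alpha=1$. For each group we define four $\Q$-divisors $E_1,\dots,E_4$ with coefficients in $[0,1]$, and we put $E_{ij}=\frac12(E_i+E_j)$ for $i\neq j$:
\begin{equation}\label{eq.E}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
G&E_1,\ E_2,\ E_3,\ E_4&E_{12},\ E_{13},\ E_{23}\\ \hline
\Z_2^3&D_{100},\ \ D_{010},\ \ D_{001},\ \ D_{111}&B_{110},\ B_{101},\ B_{011}\\
\Z_6&\frac13(D_1+2D_2),\ \ \frac13(D_1+2D_2),\ \ D_1,\ \ D_3&B_2,\ B_4,\ B_4\\
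\Z_2\times\Z_4&D_{01},\ \ D_{13},\ \ \frac12(D_{01}+D_{13})+D_{02},\ \ D_{10}&B_{02},\ B_{03},\ B_{01}
\end{array}
\end{equation}
The last column is read from \eqref{eq.B} and Corollary~\ref{cor.S}. For instance, $B_4=\frac23D_1+\frac13D_2$ and $B_{03}=\frac34D_{01}+\frac14D_{13}+\frac12D_{02}$. In each row $\sum E_i=2\Delta$. So by \eqref{eq.dual}, if $E_{ij}=B_\chi$, then the complementary pair of indices gives $B_{\kappa-\chi}$. It follows that
\begin{equation}\label{eq.half}
\{E_{ij}:i\ne j\}=\{B_\chi:\chi\ne0,\kappa\}.
\end{equation}
The next proof uses only these common properties of the $E_i$.

\begin{lemma}\label{lemma.four}
If $W=\PP^2$, every $E_i$ has class $2\ell$. If $W=\F_e$, then up to order, and up to exchange of the rulings when $e=0$ and $m=1$, the classes of the $E_i$ are one of
\begin{enumerate}
\item[(a)] $T,\ T,\ T,\ (2m+1-e)f$;
\item[(b)] $2C_0,\ 2C_0,\ 2C_0,\ (2m+4)f$, with $e=0$;
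\item[(c)] $2C_0,\ 2C_0,\ 2C_0+2f,\ (2m+2)f$, with $e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any numbering of the $E_i$ we have
\begin{equation}\label{eq.solve}
E_1=E_{12}+E_{13}-E_{23},\qquad E_4\equiv2M-E_{12}-E_{13}-E_{23}.
\end{equation}
On $\PP^2$ every $E_{ij}$ has class $2\ell$, and we are done.

On $\F_e$ each $E_{ij}$ is horizontal or vertical, and complementary pairs of indices give opposite types. Two of $E_{12},E_{13},E_{14}$ have the same type, say the first two. If $E_{14}$ has this type too, then $E_{23},E_{24},E_{34}$ share a type; otherwise $E_{12},E_{13},E_{23}$ do. So we may renumber so that $E_{12},E_{13},E_{23}$ have the same type.

If they are vertical, then \eqref{eq.C0} and \eqref{eq.solve} give
\[-e\le E_4\cdot C_0\le2(m+2-2e)-3(m+1-e)=1-m-e.\]
Hence $m=1$ and $e=0$. In that case exchanging the rulings preserves $H$ and exchanges the types. So we may suppose that they are horizontal.

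Their first coordinates are at least $2$, and have sum at most $6$ because $E_4$ is effective. So all three equal $2$. If $e>0$, the three classes are $T$ by Lemma~\ref{lemma.types}~(3), and \eqref{eq.solve} gives (a). If $e=0$, their second coordinates are $0$ or $1$. It cannot be that exactly one is $1$, since $E_1,E_2,E_3$ are effective. If three, none or two are $1$, we get (a), (b) or (c), respectively.
\end{proof}

\begin{proof}[Proof of part {\rm(3)}]
It remains to solve \eqref{eq.E} for the $D_\sigma$. On $\PP^2$ this gives Rows 1, 5 and 9. On $\F_e$, exactly one $E_i$ has class a multiple of $f$. Call it $F$. The other three have first coordinate $2$.

\smallskip
\noindent\underline{\emph{Case $G=\Z_2^3$.}} The four elements of $S$ have sum zero and any three form a basis. So every permutation of $S$ comes from an automorphism of $G$ fixing $\kappa$, and (a), (b), (c) are Rows 6, 7, 8.

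\smallskip
\noindent\underline{\emph{Case $G=\Z_6$.}} Here $E_1=E_2$ and $2D_2=3E_1-E_3$. In (b) and (c) we have $E_1\equiv2C_0$. Then $D_2$ is effective only if $E_3\equiv2C_0$ as well, which is Row 3. In (a), $F=E_4$ gives Row 2. If instead $F=E_3$, then $D_2\equiv(3,2e+1-m)$ and $D_2\cdot C_0=1-m-e$. By \eqref{eq.C0} we get $m=1$, hence $e=0$, which is Row 4.

\smallskip
\noindent\underline{\emph{Case $G=\Z_2\times\Z_4$.}} Here $D_{02}=E_3-E_{12}$ is effective, so $F\ne E_3$. If $F=E_4$, then (a) and (b) give Rows 10 and 11, while (c) forces $E_3\equiv2C_0+2f$ and gives Row 12. Otherwise we may take $F=E_1$, since the automorphism $(x,y)\mapsto(x+y,-y)$ fixes $\kappa$ and exchanges $D_{01}$ with $D_{13}$. Then $E_{12}$ has first coordinate $1$, so it is vertical. Thus the second coordinate of $E_3$ is at least $m+1>e+1$. This happens only in (c), with $m=1$ and $E_3\equiv2C_0+2f$, which is Row 13.

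\smallskip
Finally, Rows 2, 6 and 10 each contain two branch divisors of class $T$. They have no common component, so $T\cdot C_0=1-e$ is not negative. Hence $e\le1$.
\end{proof}

\subsection{Existence, irregularity and singularities}\label{ss.converse}\

\begin{proof}[Proof of part {\rm(4)}]
Take effective $D_\sigma$ in the listed classes, with reduced sum. Define $B_\chi$ by \eqref{eq.B} and let $L_\chi$ be its class. All the listed $\sigma$ lie in $S$, so $B_\chi+B_{\kappa-\chi}=B_\kappa=\Delta$.

\smallskip
\noindent\underline{\emph{Step 1: the cover exists and is canonical.}} For $\Z_3$ we have $L_1=2\ell$ and $L_2=M$. For Table~\ref{t2} we have \eqref{eq.bidouble} and $L_{11}=M$. For Table~\ref{t1}, the divisors \eqref{eq.E} have the classes in Lemma~\ref{lemma.four}, whose sum is $2M$. So $L_\kappa=M$, and by \eqref{eq.half} every $L_\chi$ with $\chi\ne0,\kappa$ is one of
\begin{equation}\label{eq.list}
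2\ell,\qquad T,\qquad C_0+(m+1)f,\qquad 2C_0,\qquad C_0+(m+2)f,
\end{equation}
the last two only on $\F_0$. In all cases the $L_\chi$ are integral, and $|H-L_\chi|=\emptyset$ for $\chi\ne0$. The relations \eqref{eq.rel} hold because $\Pic W$ is torsion-free. Theorem~\ref{thm.Pardini}~(1) now gives a unique normal cover. It is connected, since $h^0(-L_\chi)=0$ for $\chi\ne0$. It is canonical by Proposition~\ref{prop.criterion}. In the last row of Table~\ref{t2}, uniqueness identifies $X$ with the product of two double covers of $\PP^1$, branched at $2\alpha+4$ and $2m+4$ points.

\smallskip
\noindent\underline{\emph{Step 2: the irregularity.}} We have $q=\sum_{\chi\ne0}h^1(-L_\chi)$. Each of these $L_\chi$ is either nef and big, or the class of $r\geq 1$ fibers of one ruling of $\F_0$. It contributes $0$ in the first case, by Kawamata--Viehweg vanishing, and $r-1$ in the second, by the K\"unneth formula. With \eqref{eq.bidouble} this gives the values in Table~\ref{t2}. In Table~\ref{t1}, \eqref{eq.list} shows that $q$ is the number of $\chi$ with $L_\chi=2C_0$. This number is $0$ on $\PP^2$ and in (a), and $1$ in (c). In (b) it is $(n-2)/2$, since every horizontal $L_\chi$ equals $2C_0$.

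\smallskip
\noindent\underline{\emph{Step 3: the singularities.}} All the listed classes are base-point-free, so general $D_\sigma$ are transverse by Bertini's theorem. In the starred rows the branch locus consists of distinct fibers of the two rulings, so the $D_\sigma$ are always transverse.

Suppose the $D_\sigma$ are transverse, and consider the group $N\cong\langle\sigma\rangle\cap\langle\tau\rangle$ of Theorem~\ref{thm.Pardini}~(3). Applying $\kappa$ to $i\sigma+j\tau=0$ gives $i/|\sigma|+j/|\tau|=0$ in $\Q/\Z$. So $N$ is a cyclic subgroup of $\mathrm{SL}_2$, and the points in question have type $A_{|N|-1}$. For $\Z_3$, $\Z_2^2$ and $\Z_2^3$ the group $N$ is always trivial. For $\Z_6$ it is nontrivial only for the pairs $\{1,3\}$ and $\{1,2\}$, where it has order $2$ and $3$; both pairs generate $G$. For $\Z_2\times\Z_4$ it is nontrivial only for $\{01,13\}$, $\{01,02\}$ and $\{13,02\}$, where it has order $2$; the first pair generates $G$ and the others generate subgroups of index $2$. The singular points are therefore
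\begin{align*}
\Z_6&:\quad D_1\cdot D_3\ \text{ of type }A_1\ \text{ and }\ D_1\cdot D_2\ \text{ of type }A_2,\\
\Z_2\times\Z_4&:\quad D_{01}\cdot D_{13}+2D_{02}\cdot(D_{01}+D_{13})\ \text{ of type }A_1.
\end{align*}
As $T^2=4$ and $T\cdot f=2$, these are the entries of Table~\ref{t1}.

Now let the $D_\sigma$ be arbitrary. They have no common components, so two of them meet exactly when their intersection number is positive. The last two assertions of part (4) thus follow from Theorem~\ref{thm.Pardini}~(2).
\end{proof}

\begin{remark}
The equations of the $D_\sigma$ in a given row range over an open subset of a vector space, and they define algebra structures on a fixed vector bundle. So every cover in the row is a flat specialization of covers with the tabulated singularities. In this sense those singularities are the mildest possible, as they are called in \cite{DG}.
\end{remark}

\begin{thebibliography}{DuG}

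\bibitem[AP]{AP} V. Alexeev and R. Pardini, \emph{On the existence of ramified abelian covers}, arXiv:1210.6174.

\bibitem[Be]{Be} A. Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. \textbf{55} (1979), 121--140.

\bibitem[Bi]{Bin} Nguyen Bin, \emph{Some unlimited families of minimal surfaces of general type with the canonical map of degree $8$}, arXiv:1908.11363.

\bibitem[DG]{DG} A. Doroth\'ee and F. J. Gallego, \emph{Abelian canonical covers of minimal rational surfaces and $\F_1$ up to degree $8$}, arXiv:2609.35724.

\bibitem[DuG]{DuGao} R. Du and Y. Gao, \emph{Canonical maps of surfaces defined by abelian covers}, Asian J. Math. \textbf{18} (2014), 219--228.

\bibitem[GP]{GP} F. J. Gallego and B. P. Purnaprajna, \emph{Classification of quadruple Galois canonical covers I}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5489--5507.

\bibitem[Ho]{Ho} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. \textbf{104} (1976), 357--387.

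\bibitem[Ia]{Ia} D. Iacono, \emph{Local structure of abelian covers}, J. Algebra \textbf{301} (2006), 601--615; arXiv:math/0511700.

\bibitem[Pa]{Pa} R. Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem[Xi]{Xi} G. Xiao, \emph{Algebraic surfaces with high canonical degree}, Math. Ann. \textbf{274} (1986), 473--483.

\end{thebibliography}

\end{document}
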